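\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Zero product determined Galilei Lie algebras]{Zero product determined Galilei Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra is zero product determined (zpd) if coboundaries are the only bilinear forms on it that vanish on all commuting pairs. Bre\v sar, Guo, Liu, L\"u and Zhao proved that, for a simple $\slt(\C)$-module $V$ of finite or infinite dimension, the Galilei Lie algebra $\slt\ltimes V$ is zpd exactly when $\dim V$ is $2$ or an odd integer. We give a short proof of this theorem. In finite dimensions it comes down to locating two tensors in the Clebsch--Gordan decomposition of $\slt\otimes V$, and infinite dimensional modules are excluded without any use of their structure theory. We also give a short proof that the quantum torus Lie algebras $\LL_q$ and $\LL_q^+$ are zpd.
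\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a complex Lie algebra, and consider the bilinear maps $f:L\times L\to\C$ that satisfy
\begin{equation}\label{e1}
[x,y]=0\Longrightarrow f(x,y)=0,\quad\forall\ x,y\in L.
\end{equation}
Among them are the \emph{coboundaries}, that is, the maps $f(x,y)=\Phi([x,y])$ with $\Phi:[L,L]\to\C$ linear. If there are no others, $L$ is called \emph{zero product determined}, or \emph{zpd}.

This notion grew out of the work of Bre\v sar and \v Semrl on commutativity preservers \cite{BS} and received its name in \cite{BGS}. Wang, Yu and Chen \cite{WYC} established the property for parabolic subalgebras of finite dimensional simple Lie algebras. Bre\v sar, Guo, Liu, L\"u and Zhao \cite{BGLLZ} then decided it for many further families. Our subject is their leading result \cite[Theorem 6.4]{BGLLZ}: for an arbitrary simple $\slt$-module $V$, the Lie algebra $\slt\ltimes V$ is zpd precisely when $\dim V$ is $2$ or an odd integer.

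As in \cite{BGLLZ}, we first reduce the theorem to the question whether the tensors $x\otimes v$ with $xv=0$ span the kernel of the action map $\slt\otimes V\to V$. For finite dimensional $V$, that paper answers the question in coordinates. It solves $xv=0$ for three one-parameter families of elements $x$, one of which leads to a three-term recurrence, extracts three lists of tensors from the solutions, and uses their linear independence to count dimensions. For infinite dimensional $V$, it uses the scalar action of the Casimir element to reduce to weight modules, and then appeals to the structure of simple weight modules.

We replace both arguments. In finite dimensions, the span in question is invariant under $\mathrm{SL}_2(\C)$, and the kernel has at most two simple summands. It is therefore enough to look at one nilpotent and one semisimple element, and no equations have to be solved. For general $V$, an element that kills a nonzero vector acts locally finitely, and a basis of such elements forces $\dim V<\infty$. The only results we use without proof are the textbook facts listed at the start of Section~\ref{s3}.

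Several ingredients have earlier sources. Besides the reduction, we take from \cite[Section 6]{BGLLZ} the division into nilpotent and semisimple elements and the remark that the latter act bijectively when $\dim V$ is even. Special cases of the tensors \eqref{rel} are used there too. Studying the span of wedges of commuting elements as a module goes back to Kostant \cite{Ko}, in the semisimple case. Locally finite elements are a standard tool for simple modules; see Fernando \cite{Fe}. For finite dimensional $V$, our question is dual to asking whether every local derivation $\slt\to V^*$ is a derivation. Such maps are the subject of \cite{WTL}, which we have not been able to consult. We know of no earlier proof of the full theorem other than the one in \cite{BGLLZ}.

Section~\ref{s2} contains the reduction, and Section~\ref{s3} completes the proof. Section~\ref{s4} is an independent supplement, which gives one short argument for the two theorems of \cite{BGLLZ} on quantum torus Lie algebras.

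\section{Preliminary remarks on zpd Lie algebras}\label{s2}

All vector spaces are over $\C$, and $\g=\slt(\C)$. For a $\g$-module $V$, the Lie algebra $\g\ltimes V$ is the space $\g\oplus V$ with the bracket $[x+u,y+v]=[x,y]+xv-yu$. Define subspaces $\K\subseteq\M$ of $\g\otimes V$ by
\[
\K=\spn\{x\otimes v\mid xv=0\},\qquad
\M=\ker\big(\g\otimes V\to V,\ x\otimes v\mapsto xv\big).
\]

The following lemma is contained in \cite[Lemmas 2.6 and 2.12]{BGLLZ}, and the criterion with which its proof begins is essentially that of Brice and Huang \cite{BH}. We prove both implications at once.

\begin{lemma}\label{reduction}
The Lie algebra $L=\g\ltimes V$ is zpd if and only if $\K=\M$.
\end{lemma}

\begin{proof}
Let $\K_L\subseteq L\wedge L$ be the span of all $a\wedge b$ with $[a,b]=0$, and let $\M_L\supseteq\K_L$ be the kernel of the bracket $L\wedge L\to L$. A map satisfying \eqref{e1} is alternating, so these maps are the functionals on $L\wedge L$ that vanish on $\K_L$. The coboundaries are the functionals that vanish on $\M_L$. Hence $L$ is zpd if and only if $\K_L=\M_L$.

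Write $L\wedge L=(\g\wedge\g)\oplus(\g\otimes V)\oplus(V\wedge V)$. The bracket $\g\wedge\g\to\g$ is a surjection between $3$-dimensional spaces, hence a bijection. Therefore
\[
\M_L=\M\oplus(V\wedge V).
\]
For the same reason, if $a,b\in L$ commute, their components in $\g$ are linearly dependent. Swapping $a$ and $b$, or subtracting a multiple of one from the other, changes $a\wedge b$ at most by a sign. So we may assume that $a=x+u$ and $b=v$, with $x\in\g$ and $u,v\in V$. Such a pair commutes exactly when $xv=0$, and $a\wedge b=x\otimes v+u\wedge v$. Thus
\[
\K_L=\K\oplus(V\wedge V),
\]
and the lemma follows.
\end{proof}

\section{Galilei Lie algebras}\label{s3}

Let $G=\mathrm{SL}_2(\C)$ and
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Weights are eigenvalues of $H$. We use the following standard facts \cite{FH,Hu}.

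\begin{enumerate}
\item[(a)] For any basis $x_1,x_2,x_3$ of $\g$, the monomials $x_1^ix_2^jx_3^k$ span $U(\g)$. This is the easy half of the Poincar\'e--Birkhoff--Witt theorem.
\item[(b)] The finite dimensional simple $\g$-modules are the modules $V(m)$, $m\geq0$. Here $V(m)$ has a basis $v_i=F^iv_0$, $0\leq i\leq m$, with $Hv_i=(m-2i)v_i$ and $\ker E=\C v_0$. In a finite dimensional module, a nonzero vector of weight $m$ killed by $E$ generates a copy of $V(m)$.
\item[(c)] Finite dimensional $\g$-modules integrate to $G$-modules, compatibly with tensor products and with the same submodules. We have $(gxg^{-1})(gv)=g(xv)$ for $g\in G$, $x\in\g$ and every vector $v$.
\item[(d)] (Clebsch--Gordan.) For $m\geq1$, with the convention $V(-1)=0$,
\[
\g\otimes V(m)\cong V(m+2)\oplus V(m)\oplus V(m-2).
\]
\end{enumerate}

\begin{lemma}\label{infinite}
If $V$ is a simple $\g$-module and $\K=\M$, then $V$ is finite dimensional.
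\end{lemma}

\begin{proof}
Let $X$ be the set of elements of $\g$ that kill some nonzero vector of $V$.

\smallskip
\emph{Case 1: $X$ does not span $\g$.}
Take a nonzero $\xi\in\g^*$ that vanishes on $X$. Then $\xi\otimes\mathrm{id}$ vanishes on $\K=\M$. Choose $x,y\in\g$ with $\xi(x)=1$, $\xi(y)=0$ and $y\neq0$. Applying $\xi\otimes\mathrm{id}$ to
\begin{equation}\label{rel}
x\otimes yv-y\otimes xv-[x,y]\otimes v\in\M
\end{equation}
gives $yv=\xi([x,y])v$ for all $v\in V$. So the ideal of $\g$ consisting of the elements that act as scalars is nonzero, and hence is all of $\g$. Thus $\dim V=1$.

\smallskip
\emph{Case 2: $X$ contains a basis $x_1,x_2,x_3$ of $\g$.}
Let $x\in X$ kill $v\neq0$, and put $W_0=\C v$ and $W_{n+1}=W_n+\g W_n$. These spaces are finite dimensional, and their union is $V$ because $V$ is simple. They are $x$-invariant by induction, since $x(yw)=[x,y]w+y(xw)$. Hence $\C[x]W$ is finite dimensional for every finite dimensional subspace $W\subseteq V$. By (a), for any nonzero $w\in V$ we have
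\[
V=\C[x_1]\,\C[x_2]\,\C[x_3]\,w,
\]
and so $V$ is finite dimensional.
\end{proof}

\begin{lemma}\label{finite}
Let $V=V(m)$. Then $\K=\M$ if $m$ is even, and $\M/\K\cong V(m-2)$ if $m$ is odd.
\end{lemma}

\begin{proof}
If $m=0$, then $\K=\M=\g\otimes V$, so let $m\geq1$. The action map $\g\otimes V\to V$ is then a surjective module homomorphism, and (d) gives $\M\cong V(m+2)\oplus V(m-2)$. The tensor $E\otimes v_0\in\M$ has weight $m+2$ and is killed by $E$. It therefore generates a submodule $C\cong V(m+2)$, and
\[
\M/C\cong V(m-2).
\]
By (c), the group $G$ permutes the pairs $(x,v)$ with $xv=0$. By the Jordan normal form, every nonzero $x\in\g$ is $G$-conjugate to a nonzero multiple of $E$ or $H$. Consequently, $\K$ is the submodule generated by $E\otimes v_0$ and $H\otimes\ker H$.

If $m$ is odd, then $\ker H=0$. Hence $\K=C$, as required.

If $m=2k$, then $H\otimes v_k\in\K$, and this tensor has weight $0$. The weight $0$ space of $C$ is spanned by $F^{k+1}(E\otimes v_0)$. Since $[F,\g]=\C H+\C F$, the Leibniz rule gives
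\[
F^{k+1}(E\otimes v_0)\in E\otimes v_{k+1}+(\C H+\C F)\otimes V,
\]
where $v_{k+1}\neq0$ because $k+1\leq m$. Thus $H\otimes v_k\notin C$, and $C\subsetneq\K\subseteq\M$. As $\M/C$ is simple, $\K=\M$.
\end{proof}

We can now read off the classification.

\begin{theorem}[{\cite[Theorem 6.4]{BGLLZ}}]\label{galilei}
Let $V$ be a simple $\slt(\C)$-module, not necessarily finite dimensional. Then $\slt\ltimes V$ is zpd if and only if $\dim V$ is $2$ or an odd integer.
\end{theorem}

\begin{proof}
By Lemmas \ref{reduction} and \ref{infinite}, the algebra is zpd if and only if $V\cong V(m)$ for some $m$ and $\K=\M$. By Lemma \ref{finite}, this equality holds exactly when $m$ is even or $m=1$. Finally, $\dim V(m)=m+1$.
\end{proof}

\section{Quantum torus Lie algebras}\label{s4}

Let $q$ be a nonzero complex number, and let $S$ be $\Z^2$ or $\Z_+^2$, where $\Z_+=\{0,1,2,\dots\}$. Consider the associative algebra with basis $\{t^a\mid a\in S\}$ and product $t^at^b=q^{a_2b_1}t^{a+b}$. Its commutator Lie algebra is denoted by $\LL_q$ if $S=\Z^2$, and by $\LL_q^+$ if $S=\Z_+^2$.

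The proofs in \cite[Section 7]{BGLLZ} rest on the identities $[x,x^k]=0$ for all $k$. We keep this idea, but work in one total degree at a time. Then $k=2$ suffices.

\begin{theorem}[{\cite[Theorems 7.2 and 7.3]{BGLLZ}}]
Both $\LL_q$ and $\LL_q^+$ are zpd whenever $q$ is not a root of unity.
\end{theorem}

\begin{proof}
Let $f$ satisfy \eqref{e1}. Fix $s\in S$ and put $D=\{a\in S\mid s-a\in S\}$. For $a\in D$ we have
\[
[t^a,t^{s-a}]=q^{-a_1a_2}(q^{a_2s_1}-q^{a_1s_2})\,t^s,
\]
which is zero exactly when $a$ and $s$ are linearly dependent. Let $\tau(x)$ be the coefficient of $t^s$ in $x$, and for $\lambda\in\C$ set
\[
f_\lambda(x,y)=f(x,y)-\lambda\tau([x,y]),\qquad
Z_\lambda=\{a\in D\mid f_\lambda(t^a,t^{s-a})=0\}.
\]
It suffices to find, for each $s$, a scalar $\lambda$ with $Z_\lambda=D$. Indeed, setting $\Phi(t^s)=\lambda$ then exhibits $f$ as a coboundary. The sets $Z_\lambda$ have the following properties.
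\begin{enumerate}
\item[(i)] An element $a\in D$ lies in every $Z_\lambda$ if $a$ and $s$ are linearly dependent, and in exactly one $Z_\lambda$ otherwise.
\item[(ii)] If $a\in Z_\lambda$, then $s-a\in Z_\lambda$.
\item[(iii)] If $a,b,a+b\in D$ and two of them lie in $Z_\lambda$, then so does the third.
\end{enumerate}
Property (i) follows from the bracket formula. Since $f_\lambda$ satisfies \eqref{e1}, it is alternating, which gives (ii). For (iii), linearize $f_\lambda(x,x^2)=0$ to obtain
\[
f_\lambda(x,yz+zy)+f_\lambda(y,zx+xz)=f_\lambda(xy+yx,z).
\]
With $x=t^a$, $y=t^b$ and $z=t^{s-a-b}$, this reads
\[
\gamma_1f_\lambda(t^a,t^{s-a})+\gamma_2f_\lambda(t^b,t^{s-b})=\gamma_3f_\lambda(t^{a+b},t^{s-a-b}).
\]
Each $\gamma_i$ is a sum of two powers of $q$, and so is nonzero because $q$ is not a root of unity. This proves (iii).

\smallskip
\emph{Case 1: $S=\Z^2$.}
By (i) and (iii), each $Z_\lambda$ is a subgroup of $D=\Z^2$. Choose a basis $u,w$ of $\Z^2$ with $s\in\Z u$. By (i), some $Z_\lambda$ contains both $u$ and $w$, and thus equals $D$.

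\smallskip
\emph{Case 2: $S=\Z_+^2$.}
If $s_1s_2=0$, then $Z_0=D$ by (i). Otherwise, choose $\lambda$ and $\mu$ with $(1,0)\in Z_\lambda$ and $(0,1)\in Z_\mu$. By (iii), $(s_1,0)\in Z_\lambda$ and $(0,s_2)\in Z_\mu$. By (ii), $(s_1,0)$ also lies in $Z_\mu$, so $\lambda=\mu$ by (i). Now $Z_\lambda$ contains $(0,0)$, $(1,0)$ and $(0,1)$, and (iii) yields $Z_\lambda=D$.
\end{proof}

\end{document}
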